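\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\jt}{\langle\tau\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Corrections to the KdV approximation: a short proof]{A short proof of Wright's corrections to the KdV approximation for water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
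Wright's theorem states that the KdV approximation for long waves in a canal gains two orders of accuracy when it is supplemented by two linearized KdV equations and an inhomogeneous wave equation. We give a short proof, under the original hypotheses and in the original Lagrangian variables. The only fact about water waves that we quote is local well-posedness. The proof also shows that one cubic coefficient in the linearized equations has to be changed.
\end{abstract}

\maketitle

\section{Introduction}

Long, low waves in a canal are usually described by modulation equations, which are far easier to solve than the equations of fluid motion. The best known is the Korteweg--de Vries (KdV) equation. Its validity was established by Craig \cite{Cr}, Kano and Nishida \cite{KN} and, for two wave trains moving in opposite directions, by Schneider and Wayne \cite{SW}. At this order the two trains pass through each other unchanged. Wright \cite{Wr}, building on a model problem treated in \cite{WW}, found the next terms of the expansion, which account for the interaction and for the error within each train. The purpose of this paper is to prove his approximation theorem by elementary means.

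We first describe the result. The free surface is the curve $(\al+x(\al,t),y(\al,t))$, $\al\in\R$, the mean depth and gravity are $1$, and
\begin{equation}\label{WW}
x_{tt}(1+x_\al)+y_\al(1+y_{tt})=0,\qquad y_t=K(x,y)x_t. \tag{WW}
\end{equation}
The second equation means that $x_t-iy_t$ is the boundary value of a function that is holomorphic in the fluid and real on the bottom. The long wave variables are
\[
\de=\ep^2,\qquad \beta=\ep\al,\qquad \tau=\ep t,\qquad \beta_\pm=\beta\pm\tau,\qquad T=\de\tau ,
\]
and a prime denotes a derivative in $\beta$ or $\beta_\pm$. The wave trains $U(\beta_-,T)$ and $V(\beta_+,T)$ solve
\begin{equation}\label{KdV}
U_T=-\kappa(U)',\qquad V_T=\kappa(V)',\qquad\text{where}\quad \kappa(U)=\tfrac16U''+\tfrac34U^2. \tag{KdV}
\end{equation}
Their interaction is described by $P=P^-+P^+$, where
\begin{equation}\label{T}
P^-_\tau+P^-_\beta=-\tfrac32(UV)',\qquad P^+_\tau-P^+_\beta=\tfrac32(UV)',\qquad P^\pm|_{\tau=0}=0. \tag{T}
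\end{equation}
Thus $P_{\tau\tau}-P_{\beta\beta}=3(UV)''$. We write $P^\pm(\beta,\tau)=\varphi^\pm(\beta_\pm,T)$. The remaining corrections $F(\beta_-,T)$ and $G(\beta_+,T)$ solve
\begin{equation}\label{LK}
-2F_T=\tfrac13F'''+3(UF)'+J^-,\qquad 2G_T=\tfrac13G'''+3(VG)'+J^+. \tag{LK}
\end{equation}
Here
\begin{equation}\label{Jminus}
J^-=3(U\varphi^-)'+\tfrac13(\varphi^-)'''+6U^2U'+\tfrac73UU'''+\tfrac{11}3U'U''+\tfrac2{15}U^{(5)}-\partial_\beta^{-1}U_{TT},
\end{equation}
and $J^+$ is the same expression in $V$ and $\varphi^+$. By definition $\partial_\beta^{-1}U_{TT}=-\kappa(U)_T$ and $\partial_\beta^{-1}V_{TT}=\kappa(V)_T$.

Given profiles $\Theta_y$ and $\Theta_u$, the initial data are those of \cite[Section 6]{Wr}:
\begin{equation}\label{data}
\begin{gathered}
U_0+V_0=\Theta_y,\qquad U_0-V_0=\Theta_u,\qquad \chi_1=-\int_0^\beta\Theta_y,\qquad \chi_2=-\int_0^\beta(F_0+G_0),\\
F_0+G_0=\chi_1\Theta_y'-\tfrac13\Theta_y''-\Theta_y^2,\qquad F_0-G_0=\chi_1\Theta_u'-\kappa(U_0)+\kappa(V_0).
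\end{gathered}
\end{equation}
The approximations to $x_\al$, $y$ and $x_t$ are
\begin{align*}
\psi^d&=-\ep^2(U+V)-\ep^4(F+G+P),\\
\psi^y&=-\psi^d+\ep^4\big(\tfrac13(U+V)''+(U+V)^2\big),\\
\psi^u&=\ep^2(U-V)+\ep^4\big(F-G+\varphi^--\varphi^++\kappa(U)-\kappa(V)\big).
\end{align*}
Let $H^s(\ell)$ be the space of $f$ with $\langle\beta\rangle^\ell f\in H^s$, where $\langle\beta\rangle=(1+\beta^2)^{1/2}$.

\begin{theorem}\label{main}
Fix $T_0,C_I>0$, $s>4$ and $\sigma\ge s+7$. There are $\ep_0,C_F>0$ with the following property. Suppose that $0<\ep<\ep_0$ and
\[
\max_{i=y,u}\|\Theta_i\|_{H^\sigma(4)\cap H^{\sigma+4}(2)\cap H^{\sigma+9}}\le C_I .
\]
Then the solution of \eqref{WW} with initial data $(x,y,x_t)=(0,\ep^2\Theta_y(\ep\al),\ep^2\Theta_u(\ep\al))$ exists for $0\le t\le T_0\ep^{-3}$. After the reparameterization $\al\mapsto\al+\ep\chi_1(\ep\al)+\ep^3\chi_2(\ep\al)$ of the free surface, it satisfies
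\[
\big\|(x_\al-\psi^d,\ y-\psi^y,\ x_t-\psi^u)\big\|_{H^s\times H^s\times H^{s-1/2}}\le C_F\,\ep^{11/2}
\]
throughout that interval.
\end{theorem}

\begin{remark}\label{coefficient}
This is Theorem 2 of \cite{Wr}, except that the 2004 arXiv version, to which all our references point, has $4U^2U'$ and $4V^2V'$ in $J^\pm$. With that coefficient the statement is false, whatever the reparameterization; see Section \ref{proofs}. The discrepancy comes from Proposition 3 of \cite{Wr}, which discards the quadratic part of $K(x,y)$. For long waves $K\approx-(1+y)(1+x_\al)^{-1}\partial_\al$, so this part is about $-2y^2\partial_\al$. It contributes to $y_t$ at order $\ep^7$ and must be kept.
\end{remark}

\begin{remark}
We prove slightly more: as functions of $\beta$, all three errors are $O(\ep^6)$ in $H^{\lceil s\rceil}$. In particular they are $O(\ep^6)$ pointwise.
\end{remark}

The proof in \cite{Wr} expands $K$ by means of the Riemann map, adds a third corrector, and embeds the error in a quasilinear system of four equations. It then quotes the long time energy estimates of \cite{SW} and the bounds on the correctors from \cite{WW}. We need none of this, because we never linearize the water wave equation about the approximation. As long as the true solution is a long wave, Taylor's formula along vertical segments shows that it solves a local Boussinesq system with a small remainder. The comparison with the modulation equations takes place in that system, where we can afford to lose derivatives. One energy identity in the fluid shows that the solution stays a long wave as long as a low norm is controlled, and the comparison supplies that control.

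Several ingredients are borrowed. The sequence of uniform bounds, consistency and stability is that of Bona, Colin and Lannes \cite{BCL} and Alvarez-Samaniego and Lannes \cite{AL}, where the uniform bounds rest on an analysis of the Dirichlet--Neumann operator. Higher order models in Eulerian variables are treated by Bambusi \cite{Ba} and by Khorbatly, Lteif, Israwi and Gerbi \cite{KLIG}. The energy identity uses Alinhac's good unknown \cite{Al} inside the fluid, as do Masmoudi and Rousset \cite{MR}, Castro and Lannes \cite{CL} and Fradin \cite{Fr}; the last two works are the closest to our Section \ref{part2}. The use of weights to make the interaction integrable in time comes from \cite{SW}. The ansatz, and the observation that a certain quadratic term is nearly a time derivative, come from \cite{Wr}.

Section \ref{prelim} fixes notation and states the two results that we quote. Section \ref{part1} gives basic bounds on the velocity field, and Section \ref{derivation} derives the Boussinesq system. The energy estimate is in Section \ref{part2}. Section \ref{error} proves Theorem \ref{main}, and Section \ref{proofs} contains the proofs postponed along the way.

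\section{Preliminaries}\label{prelim}

Put $m=\lceil s\rceil\ge5$ and $k=m+15$. Since $\sigma>m+6$, the profiles $\Theta_i$ are bounded in $H^{m+6}(4)\cap H^{m+10}(2)\cap H^k$. Until the end of Section \ref{error} we take them to be Schwartz functions, but all constants depend on them only through $C_I$.

Write the fluid domain as $\Omega(t)=\{0<Y<h(X,t)\}$ with $h=1+\eta$. Let $\Gamma$ be its upper boundary and $N=(-\eta_X,1)$. Let $v=(v_1,v_2)$ be the velocity, and let $p$ be the pressure plus $Y-1$. Euler's equations are
\begin{equation}\label{E}
\begin{gathered}
v_t+v\cdot\nabla v+\nabla p=0,\qquad \dv v=\curl v=0\quad\text{in }\Omega,\\
\eta_t=v\cdot N\ \text{ and }\ p=\eta\quad\text{on }\Gamma,\qquad v_2=0\quad\text{on }Y=0.
\end{gathered}\tag{E}
\end{equation}
The function $\omega=v_1-iv_2$ is holomorphic in $z=X+iY$ and real on the bottom. A surface particle $\tilde x=\al+x$ moves by $\tilde x_t=v_1|_\Gamma(\tilde x,t)$ and has elevation $y=\eta(\tilde x,t)$. The vector $(x_{tt},1+y_{tt})$ is minus the pressure gradient, hence normal to $\Gamma$, so $(x,y)$ solves \eqref{WW}. Conversely, a solution of \eqref{WW} gives a solution of \eqref{E} through $\omega$ and Bernoulli's law.

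We quote two results. Neither involves $\ep$. The first is the local theory for \eqref{E} (see \cite{La}). The form below follows from \cite[Theorem 1]{HIT}, which is stated in conformal variables, and the conformal mapping theorem of the same paper.

\begin{theorem}\label{local}
There is $c_0>0$ such that the following holds. Solutions of \eqref{E} with $\|\eta\|_{H^4(\R)}+\|v\|_{H^4(\Omega)}<c_0$ are determined by their initial data. Data in $H^\infty$ that satisfy this inequality and the constraints on $v$ in \eqref{E} give rise to a solution that is smooth in time with values in $H^\infty$. It can be continued as long as the inequality holds.
\end{theorem}

\begin{theorem}[Bona and Smith \cite{BS}]\label{kdvthm}
For each integer $j\ge3$ the equations \eqref{KdV} are globally well-posed in $H^j$, and the $H^j$ norm of a solution is bounded in terms of that of its data.
\end{theorem}

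We write $|\cdot|_j$ for the $H^j(\R)$ norm in the long wave variable, which is $\beta=\ep\al$ for Lagrangian quantities and $\xi=\ep X$ for Eulerian ones. Functions on $\Omega$ are regarded as functions of $(\xi,b)=(\ep X,Y/h)$ on the strip $S=\R\times(0,1)$, and $\|\cdot\|_j$ is the $H^j(S)$ norm. We put
\[
\N_j=|\eta|_j+\|v\|_j .
\]
The notation $O_j(\ep^a)$ stands for a function whose norm of order $j$ is at most $C\ep^a$, uniformly in time. We use freely the Sobolev inequality $\|f\|_{L^\infty}\lesssim\|f\|_2$, the trace inequality $\big|f|_\Gamma\big|_{j-1}\lesssim\|f\|_j$, and the product estimate
\begin{equation}\label{moser}
\|\partial^\mu f\,\partial^\nu g\|_0\lesssim\|f\|_{L^\infty}\|g\|_j+\|f\|_j\|g\|_{L^\infty},\qquad|\mu|+|\nu|\le j,
\end{equation}
on $S$ and on $\R$. Since $\langle\beta-\tau\rangle^{-2}\langle\beta+\tau\rangle^{-2}$ and its derivatives are $O(\jt^{-2})$, we also have
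\begin{equation}\label{separate}
|f(\cdot-\tau)\,g(\cdot+\tau)|_j\lesssim\jt^{-2}\|f\|_{H^j(2)}\|g\|_{H^j(2)},\qquad j\ge1 .
\end{equation}

The corrections enter $\psi^d,\psi^y,\psi^u$ only through the sums
\[
f^-=F+\varphi^-,\qquad f^+=G+\varphi^+ .
\]
To write their equations, define
\begin{align*}
Q(n,u)&=2n^3+\tfrac73nn''+\tfrac43(n')^2-\tfrac23(u')^2+\tfrac2{15}n'''',\\
\J(U)&=\tfrac54U^3+\tfrac{11}6UU''+\tfrac{13}{24}(U')^2+\tfrac{19}{180}U''''.
\end{align*}
By \eqref{KdV}, $-\kappa(U)_T=\big(\frac34U^3+\frac12UU''+\frac18(U')^2+\frac1{36}U''''\big)'$, and $\kappa(V)_T$ is the same expression in $V$. Hence
\begin{equation}\label{JQ}
\J(U)'=Q(U,U)'+\kappa(U)_T,\qquad \J(V)'=Q(V,V)'-\kappa(V)_T .
\end{equation}
In particular the last five terms of \eqref{Jminus} add up to $\J(U)'$. Adding \eqref{T} to \eqref{LK} gives
\begin{equation}\label{feq}
f^\pm_T=\pm\big(A^\pm+\tfrac32\de^{-1}UV\big)',\qquad A^-=\tfrac16(f^-)''+\tfrac32Uf^-+\tfrac12\J(U),
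\end{equation}
where $A^+$ is the same expression in $f^+$ and $V$. The following bounds are proved in Section \ref{proofs}.

\begin{proposition}\label{mods}
For $0\le T\le T_0$, and uniformly in $\ep$, the functions $U,V$ are bounded in $H^k\cap H^{m+8}(2)$, the functions $f^\pm$ are bounded in $H^{m+7}\cap H^{m+1}(2)$, and $|A^\pm_T|_m\lesssim1+\de^{-1}\jt^{-2}$.
\end{proposition}

\section{The velocity field, Part I: Basic estimates}\label{part1}

In this section and in Section \ref{part2}, the constants and the required smallness of $\ep$ depend only on $k$. Let $D$ be the derivative in $\xi$ at fixed $b$; it is tangent to the surface and to the bottom. The symbols $\partial_t$ and $\nabla=(\partial_X,\partial_Y)$ keep their physical meaning. We have
\[
\ep D=\partial_X+b\eta_X\partial_Y,\qquad \partial_b=h\,\partial_Y,\qquad \eta_X=\ep D\eta .
\]
If $|\eta|_k\le\ep$ and $1\le j\le k$, it follows that
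\begin{equation}\label{convert}
\|f_X\|_{j-1}\lesssim\ep\|f\|_j,\qquad\|f_Y\|_{j-1}\lesssim\|f\|_j,\qquad \ep\|Df\|_{j-1}+\|\partial_bf\|_{j-1}\lesssim\|\nabla f\|_{j-1}.
\end{equation}
The next lemma, proved in Section \ref{proofs}, is all the elliptic theory that we need.

\begin{lemma}\label{harmonic}
Let $|\eta|_k\le\ep$ and $1\le j\le k$, and let all functions be in $H^\infty$.
\begin{enumerate}
\item[(a)] If $\dv v=\curl v=0$, then $\|\nabla v\|_{j-1}\lesssim\ep\|v\|_j$ and $\|v\|_j\lesssim\|v\|_0+\|D^jv\|_0$.
\item[(b)] If $\Delta f=0$, $f_Y=0$ on the bottom and $f=g$ on $\Gamma$, then $\|\nabla f\|_{j-1}\lesssim\|\nabla g\|_{j-1}$.
\item[(c)] If $\dv v=\curl v=0$ and $v_2=0$ on the bottom, then $\|v\|_j\lesssim\big|v_1|_\Gamma\big|_j$.
\end{enumerate}
\end{lemma}

As a consequence, one derivative of a solution in any direction gains a factor $\ep$.

\begin{lemma}\label{gain}
If a solution of \eqref{E} satisfies $\N_k\le\ep$, then for $2\le j\le k$
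\[
|\eta_t|_{j-1}+\|\nabla v\|_{j-1}+\|v_t\|_{j-1}+\|\nabla p\|_{j-1}+\|\nabla p_t\|_{j-2}\lesssim\ep\N_j .
\]
\end{lemma}

\begin{proof}
Conservation of mass, $\eta_t=-\ep D\big(h\int_0^1v_1\,db\big)$, bounds the first term. Lemma \ref{harmonic}(a) bounds the second. The function $B=p+\frac12|v|^2$ satisfies $\nabla B=-v_t$, so it is harmonic and $B_Y=0$ on the bottom. Lemma \ref{harmonic}(b) with $g=\eta+\frac12|v|^2$ bounds $\nabla B$, and with it $v_t$ and $\nabla p$. Differentiating $p(X,h,t)=\eta$ in time shows that on $\Gamma$ the harmonic function $B_t$ equals $g=(1-p_Y)\eta_t+v\cdot v_t$. We already know that $\|g\|_{j-1}\lesssim\ep\N_j$. So Lemma \ref{harmonic}(b) bounds $\|\nabla B_t\|_{j-2}$, and $p_t=B_t-v\cdot v_t$.
\end{proof}

\section{The derivation}\label{derivation}

Consider the solution of \eqref{E} with the data of Theorem \ref{main}, and suppose that
\begin{equation}\label{boot}
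\N_k(t)\le M\ep^2\quad\text{for }0\le t\le t_1,\qquad\text{where }t_1\le T_0\ep^{-3}.
\end{equation}
In this section the constants and the smallness of $\ep$ may depend on $M$, $s$, $T_0$ and $C_I$, but not on $t_1$. Label the surface particles by $x(\al,0)=\ep\chi_1(\beta)+\ep^3\chi_2(\beta)$, and define $n,\zeta,u$ as functions of $(\beta,\tau)$ by
\[
x_\al=-\de n,\qquad y=\de\zeta,\qquad x_t=\de u .
\]
At $\tau=0$ we have $n=\Theta_y+\de(F_0+G_0)$, and $\zeta,u$ are $\Theta_y,\Theta_u$ evaluated at $\beta+\de\chi_1+\de^2\chi_2$. The $\chi_i$ are bounded, and their derivatives are bounded in $H^{m+13}$. By Taylor's formula and \eqref{data}, at $\tau=0$,
\begin{equation}\label{initial}
\zeta=n+\de\big(n^2+\tfrac13n''\big)+O_{m+7}(\de^2),\qquad u=\de^{-1}\psi^u+O_{m+7}(\de^2).
\end{equation}

\begin{proposition}\label{bous}
Under \eqref{boot}, the functions $n,\zeta,u$ are $O_{m+12}(1)$. There is a function $r=O_{m+5}(1)$, with $r_\tau=O_{m+5}(\de)$, such that
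\begin{gather}
n_\tau+u'=0,\qquad u_\tau+\big(n+\de^2r+2\de\kappa(n)+\de^2Q(n,u)\big)'=O_{m+4}(\de^3),\label{system}\\
\zeta=n+\de\big(n^2+\tfrac13n''\big)+O_{m+5}(\de^2).\label{height}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: Taylor's formula in $Y$.} Let $\omega^{(i)}=\partial_z^i\omega$. Repeated use of Lemma \ref{harmonic}(a) gives $\omega^{(i)}=O_{k-i}(\ep^{2+i})$. The value $c_i$ of $\omega^{(i)}$ on the bottom is real, so on $\Gamma$
\begin{align*}
\im\omega&\simeq hc_1-\tfrac16h^3c_3+\tfrac1{120}h^5c_5,&\re\omega^{(1)}&\simeq c_1-\tfrac12h^2c_3+\tfrac1{24}h^4c_5,\\
\re\omega^{(3)}&\simeq c_3-\tfrac12h^2c_5,&\re\omega^{(5)}&\simeq c_5.
\end{align*}
Each remainder is a power of $h$ times a vertical integral of $\omega^{(7)}$ against a polynomial in $b$. Eliminating the $c_i$, we find on $\Gamma$
\begin{equation}\label{taylor}
-v_2/h=\re\big(\omega^{(1)}+\tfrac13h^2\omega^{(3)}+\tfrac2{15}h^4\omega^{(5)}\big)+O_{k-7}(\ep^9).
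\end{equation}
Stopping the expansion at $\omega^{(3)}$ gives $-v_2/h=\re\omega^{(1)}+O_{k-3}(\ep^5)$.

\emph{Step 2: Lagrangian bounds.} We have $\partial_X(v_1|_\Gamma)=\re\omega^{(1)}+\eta_X\partial_Yv_1$. Hence the function $\rho=v_2/h+\partial_X(v_1|_\Gamma)$ is $O_{k-3}(\ep^5)$, and along particle paths
\[
\partial_t\log\big((1+y)(1+x_\al)\big)=\rho\circ\tilde x .
\]
While $|x_\al|_{k-3}$ is below a small constant, the chain rule gives
\begin{equation}\label{compose}
C^{-1}|g|_j\le|g\circ\tilde x|_j\le C|g|_j,\qquad 0\le j\le k-3,\qquad C=C(k).
\end{equation}
Integrating in time, we then get $|x_\al|_{k-3}\lesssim\ep^2+t_1\ep^5\lesssim\ep^2$. By continuity this bound and \eqref{compose} hold on all of $[0,t_1]$. Since $k-3=m+12$ and $v_2|_\Gamma=O_{k-3}(\ep^3)$, the functions $n,\zeta,u,\zeta_\tau$ are $O_{m+12}(1)$. The equation $n_\tau+u'=0$ is the identity $x_{\al t}=x_{t\al}$.

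\emph{Step 3: The dynamic condition.} By \eqref{E}, $\Delta p=-|\nabla v|^2$ and $p_Y=0$ on the bottom. Thus
\[
-p_Y=\int_0^Y\big(p_{XX}+|\nabla v|^2\big)\,dY .
\]
Lemma \ref{gain} and \eqref{convert} give $p_{XX}=O_{k-2}(\ep^4)$. Therefore $p_Y$ and $p-\eta$ are $O_{k-2}(\ep^4)$, and so $p_{XX}=\eta_{XX}+O_{k-4}(\ep^6)$. Returning to the integral, we obtain $y_{tt}=-p_Y|_\Gamma\circ\tilde x=\de^2\zeta''+O_{m+10}(\de^3)$. The first equation of \eqref{WW} becomes
\begin{equation}\label{momentum}
u_\tau+\zeta'\big(1+\de n+\de^2(n^2+\zeta'')\big)=O_{m+10}(\de^3).
\end{equation}

\emph{Step 4: The kinematic condition.} On the surface, $\omega=\de(u-i\ep\zeta_\tau)$ and $\partial_z=\ep(1-\de n+i\ep^3\zeta')^{-1}\partial_\beta$. In a real part the imaginary terms occur in pairs, and each pair carries at least a factor $\de^2$. So, with remainders in $H^{m+7}$,
\begin{align*}
\ep^{-3}\re\omega^{(1)}&=\frac{u'}{1-\de n}-\de^2\zeta'\zeta_\tau'+O(\de^3),\\
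\ep^{-5}\re\omega^{(3)}&=u'''+\de(3nu'''+3n'u''+n''u')+O(\de^2),\qquad \ep^{-7}\re\omega^{(5)}=u^{(5)}+O(\de).
\end{align*}
Put $\Lambda=\de^{-1}\log\big((1+\de\zeta)(1-\de n)\big)$. Since $u'=-n_\tau$ and $v_2/h=\ep^3\zeta_\tau/(1+\de\zeta)$, equation \eqref{taylor} reads
\begin{equation}\label{kinematic}
\big(\Lambda-\tfrac13\de n''\big)_\tau=\de^2\Big[\zeta'\zeta'_\tau+n'n'_\tau+\big(\tfrac23\zeta+n\big)n''_\tau+\tfrac13n''n_\tau+\tfrac2{15}n''''_\tau\Big]+O_{m+7}(\de^3).
\end{equation}
By \eqref{initial}, $\Lambda-\frac13\de n''$ is $O_{m+7}(\de^2)$ at $\tau=0$. As $\tau\le T_0/\de$, a first integration of \eqref{kinematic} gives $\Lambda=O_{m+7}(\de)$, that is, $\zeta=n+O_{m+7}(\de)$. Then \eqref{momentum} gives $u_\tau=-n'+O_{m+6}(\de)$, and hence $\partial_\tau(u')^2=2n''n_\tau+O_{m+5}(\de)$. It follows that the bracket in \eqref{kinematic} equals $W_\tau+O_{m+5}(\de)$, where
\[
W=\tfrac12(\zeta')^2+\tfrac12(n')^2+\tfrac53nn''-\tfrac23(u')^2+\tfrac2{15}n''''.
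\]
Define $r$ by $\Lambda=\frac13\de n''+\de^2(W+r)$. Then $r_\tau=O_{m+5}(\de)$, and $r$ is $O_{m+5}(1)$ initially, hence up to time $t_1$. Expanding $1+\de\zeta=e^{\de\Lambda}/(1-\de n)$ gives
\[
\zeta=n+\de\big(n^2+\tfrac13n''\big)+\de^2\big(n^3+2nn''+(n')^2-\tfrac23(u')^2+\tfrac2{15}n''''+r\big)+O_{m+5}(\de^3).
\]
This contains \eqref{height}. Insert it in \eqref{momentum}. The terms not coming from $\zeta'$ alone are
\[
\de nn'+\de^2\big(3n^2n'+\tfrac13nn'''+n'n''\big)=\Big(\tfrac12\de n^2+\de^2\big(n^3+\tfrac13nn''+\tfrac13(n')^2\big)\Big)'
\]
up to $O_{m+4}(\de^3)$, and \eqref{system} follows.
\end{proof}

The modulation equations produce an approximate solution of the same system. Let
\begin{gather*}
n_0=U+V,\qquad u_0=U-V,\qquad n^-=U+\de f^-,\qquad n^+=V+\de f^+,\\
u^-=n^-+\de\kappa(U)+\de^2A^-,\qquad u^+=n^++\de\kappa(V)+\de^2A^+,
\end{gather*}
and put $\tilde n=n^-+n^+$ and $\tilde u=u^--u^+$. By Proposition \ref{mods},
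\begin{equation}\label{tilde}
\tilde n=-\de^{-1}\psi^d=n_0+O_{m+5}(\de),\qquad\tilde u=\de^{-1}\psi^u+O_{m+5}(\de^2)=u_0+O_{m+5}(\de).
\end{equation}

\begin{proposition}\label{residual}
We have $\tilde n_\tau+\tilde u'=0$, and $\res=\tilde u_\tau+\big(\tilde n+2\de\kappa(\tilde n)+\de^2Q(n_0,u_0)\big)'$ satisfies $|\res|_m\lesssim\de^2(\de+\jt^{-2})$ for $0\le\tau\le T_0/\de$.
\end{proposition}

\begin{proof}
On functions of $(\beta_\pm,T)$ we have $\partial_\tau=\pm\partial_\beta+\de\partial_T$. So \eqref{KdV} and \eqref{feq} give $n^\pm_\tau=\pm(u^\pm+\frac32\de UV)'$, and the first claim follows by addition. Using also \eqref{JQ},
\[
u^-_\tau=-\Big(n^-+2\de\kappa(U)+\tfrac32\de UV+\de^2\big(\tfrac13(f^-)''+3Uf^-+Q(U,U)\big)\Big)'+\de^3A^-_T .
\]
The formula for $u^+_\tau$ has $U$ and $V$ exchanged, the superscripts reversed, and the opposite sign in front. Subtracting and expanding $\kappa(\tilde n)$, we get
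\begin{align*}
\res={}&\de^2\big(3Uf^++3Vf^-+Q(n_0,u_0)-Q(U,U)-Q(V,V)\big)'\\
&+\de^3\big(A^-_T-A^+_T+3(f^-+f^+)(f^-+f^+)'\big).
\end{align*}
Every monomial in the first line contains both a right moving and a left moving factor. The bound now follows from \eqref{separate} and Proposition \ref{mods}.
\end{proof}

\section{The velocity field, Part II: The energy estimate}\label{part2}

\begin{proposition}\label{energy}
There is $C=C(k)$ such that a smooth solution of \eqref{E} with $\N_k\le\ep$ on $[0,t]$ satisfies
\[
\N_k(t)\le C\N_k(0)\exp\Big(C\ep\int_0^t\N_5\,dt'\Big).
\]
\end{proposition}

\begin{proof}
Write $\Rem$ for any function whose norm in $L^2(S)$ or $L^2(d\xi)$ is $\lesssim\ep\N_5\N_k$. Put $\theta=D^k\eta$, and let
\[
f^*=D^kf-f_YD^kY=D^kf-b\theta f_Y
\]
be the good unknown of a function $f$ on $\Omega$. In the coordinates $(t,\xi,b)$, the operator $D$ commutes with the differential $d$ and annihilates $dt$ and $dX$. Apply $D^k$ to $df=f_t\,dt+f_X\,dX+f_Y\,dY$ and subtract $d(f_YD^kY)$. The terms containing $d(D^kY)$ cancel, and for $\partial=\partial_t,\partial_X,\partial_Y$ we are left with
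\begin{equation}\label{alinhac}
\partial(f^*)-(\partial f)^*=\sum_{i=1}^{k-1}\binom ki\big(D^{k-i}f_Y\big)\,\partial\big(bD^i\eta\big).
\end{equation}
Pointwise, $|\partial(bD^i\eta)|\lesssim|D^i\eta|+|D^{i+1}\eta|+|D^i\eta_t|$. By \eqref{moser} and Lemma \ref{gain}, the sum therefore has norm $\lesssim\|f_Y\|_3\N_k+\|f_Y\|_{k-1}\N_4$. For $f=v$ and $f=p$ it is of type $\Rem$. The same two estimates give
\[
(v\cdot\nabla v)^*-v\cdot(\nabla v)^*=[D^k,v]\cdot\nabla v-b\theta\,v_Y\cdot\nabla v=\Rem .
\]
Hence \eqref{E} implies
\begin{equation}\label{star}
v^*_t+v\cdot\nabla v^*+\nabla p^*=\Rem,\qquad\dv v^*=\Rem\qquad\text{in }\Omega .
\end{equation}

On the bottom, $v_2^*=0$. On $\Gamma$, we have $p^*=a\theta$ with $a=1-p_Y|_\Gamma$. Applying $D^k$ to $\eta_t+v_1\eta_X=v_2$ gives
\begin{equation}\label{starbc}
\theta_t+v_1\theta_X=v^*\cdot N+\theta\,v_Y\cdot N-\sum_{i=1}^{k-1}\binom kiD^iv_1\,D^{k-i}\eta_X=v^*\cdot N+\Rem .
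\end{equation}
Only $k-1$ derivatives of $v_1$ occur in the sum, so the trace inequality suffices to bound it.

Let $E=\ep\int_\Omega|v^*|^2\,dX\,dY+\int a\theta^2\,d\xi$. The domain moves with the incompressible flow $v$. So \eqref{star}, the divergence theorem and \eqref{starbc} give
\[
\frac{dE}{dt}=\int\big(a_t+(av_1|_\Gamma)_X\big)\theta^2\,d\xi+\int_S(v^*\cdot\Rem+p^*\Rem)\,d\xi\,db+\int\theta\,\Rem\,d\xi .
\]
Here $a_t=-(p_{Yt}+\eta_tp_{YY})|_\Gamma$. By Lemma \ref{gain} and \eqref{convert},
\[
\|a_t\|_{L^\infty}+\|(av_1|_\Gamma)_X\|_{L^\infty}\lesssim\ep\N_5,\qquad\|v^*\|_0+\|p^*\|_0\lesssim\N_k .
\]
Therefore $dE/dt\lesssim\ep\N_5\N_k^2$.

Finally, the physical energy $E_0=\ep\int_\Omega|v|^2\,dX\,dY+\int\eta^2\,d\xi$ is conserved. Since $\|a-1\|_{L^\infty}\lesssim\ep$ and $\|v^*-D^kv\|_0\lesssim\ep|\theta|_0$, Lemma \ref{harmonic}(a) shows that $E_0+E$ is comparable to $\N_k^2$. Gronwall's inequality completes the proof.
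\end{proof}

\section{The error estimates}\label{error}

\begin{proposition}\label{stability}
Under \eqref{boot}, and for $\ep$ small depending on $M$, we have on $[0,t_1]$
\[
|x_\al-\psi^d|_m+|y-\psi^y|_m+|x_t-\psi^u|_m\le C(M)\ep^6 .
\]
\end{proposition}

\begin{proof}
We absorb the slowly varying function $r$ into the error by setting
\[
e_1=n+\de^2r-\tilde n,\qquad e_2=u-\tilde u,\qquad e=(e_1,e_2).
\]
Then $e=O_{m+5}(1)$, and at $\tau=0$ we have $e=O_{m+5}(\de^2)$ by \eqref{initial} and \eqref{tilde}.

The pair $w=(n-n_0,u-u_0)$ is $O_{m+10}(1)$, and $w=e+O_{m+5}(\de)$. Use the second fact at frequencies $\lambda$ with $\langle\lambda\rangle^5\le\de^{-1}$, and the first at the other frequencies. This gives
\begin{equation}\label{split}
|Q(n,u)-Q(n_0,u_0)|_{m+1}\lesssim|w|_{m+5}\lesssim\de^{-1}|e|_m+\de .
\end{equation}

Let $c=\frac32(n+\de^2r+\tilde n)$ and $L=1+\de c+\frac13\de\,\partial_\beta^2$. Note that $c=O_{m+5}(1)$ and that $c_\tau$ is bounded. Subtracting the equations of Propositions \ref{bous} and \ref{residual} and using \eqref{split}, we obtain
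\[
\partial_\tau e_1+e_2'=\de^2r_\tau=O_{m+5}(\de^3),\qquad\big|\partial_\tau e_2+(Le_1)'\big|_m\lesssim\de|e|_m+\de^2(\de+\jt^{-2}).
\]

The operator $L$ is symmetric. It is not positive, but $\de\lambda^2\le1+\de^4\lambda^8$, so for small $\de$
\[
(Lg,g)_{L^2}\ge\tfrac12|g|_0^2-\tfrac13\de^4|g''''|_0^2 .
\]
As $e_1=O_{m+4}(1)$, there is a constant $C_*$ for which
\[
\E=\sum_{j=0}^m\Big((L\partial_\beta^je_1,\partial_\beta^je_1)_{L^2}+|\partial_\beta^je_2|_0^2\Big)+C_*\de^4\gtrsim|e|_m^2+\de^4 .
\]
Also $\E(0)\lesssim\de^4$. When we differentiate $\E$, the terms $(L\partial_\beta^je_1,\partial_\beta^je_2')$ and $((L\partial_\beta^je_1)',\partial_\beta^je_2)$ cancel. The terms coming from $\de c_\tau$ and from the commutators $\de([\partial_\beta^j,c]e_1)'$ are $O(\de|e|_m^2)$. In the term containing $r_\tau$ we let $L$ act on $r_\tau$. Thus
\[
\frac{d\E}{d\tau}\lesssim\de|e|_m^2+\de^2(\de+\jt^{-2})|e|_m\lesssim(\de+\jt^{-2})\,\E .
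\]
The integral of $\de+\jt^{-2}$ over $[0,T_0/\de]$ is at most $T_0+2$, so $|e|_m\lesssim\de^2$.

By \eqref{tilde}, this is the claim for $x_\al$ and $x_t$. Moreover \eqref{split} now gives $n=n_0+O_{m+5}(\de)$. So \eqref{height} becomes $\zeta=\tilde n+\de(n_0^2+\frac13n_0'')+O_m(\de^2)$, which is the claim for $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In this proof $C_1,C_2,C_3$ do not depend on $M$. By Lemma \ref{harmonic}(c), $\N_k(0)\le C_1\ep^2$. Suppose that \eqref{boot} holds and that $\ep$ is small depending on $M$. Since $m\ge5$, Propositions \ref{mods} and \ref{stability} give
\[
|y|_5+|x_t|_5\le\tfrac12C_2\ep^2+C(M)\ep^6\le C_2\ep^2 .
\]
By \eqref{compose} and Lemma \ref{harmonic}(c), it follows that $\N_5\le C_3\ep^2$. Proposition \ref{energy} then yields
\[
\N_k(t)\le CC_1e^{CC_3T_0}\ep^2\qquad\text{on }[0,t_1].
\]
Choose $M=2CC_1e^{CC_3T_0}$, and then choose $\ep_0$. The bound \eqref{boot} improves by a factor of two, and the norm in Theorem \ref{local} is $O(\ep^{3/2})$. By continuity, the solution exists and satisfies \eqref{boot} up to $t_1=T_0\ep^{-3}$. The theorem follows from Proposition \ref{stability}, because the $H^s$ norm in $\al$ is at most $C\ep^{-1/2}|\cdot|_m$.

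It remains to remove the assumption that the $\Theta_i$ are Schwartz functions. Approximate them by Schwartz functions in the norm of the hypothesis, and fix $\ep$. The solutions, the particle paths and the modulation functions obey the bounds above uniformly. By the Arzel\`a--Ascoli theorem, a subsequence converges locally in $C^1$. The limits solve the respective equations with the given data, so by uniqueness they are the solutions in the theorem. The estimate survives by weak lower semicontinuity of the norm.
\end{proof}

\section{Assorted proofs}\label{proofs}

\begin{proof}[Proof of Lemma \ref{harmonic}]
(a) Since $\omega$ is holomorphic, $\ep D\omega=(1+ib\eta_X)\omega^{(1)}$. This gives the first bound. The second follows by absorbing the last term in
\[
\|v\|_j\lesssim\|v\|_0+\|D^jv\|_0+\|\partial_bv\|_{j-1}\lesssim\|v\|_0+\|D^jv\|_0+\ep\|v\|_j .
\]

(b) Let $\nabla_\flat=(\ep D,\partial_b)$. Then $\nabla=\Pi\nabla_\flat$, where $\Pi=\left(\begin{smallmatrix}1&-b\eta_X/h\\0&1/h\end{smallmatrix}\right)$. With $\Sigma=h\Pi^{T}\Pi-I$, the weak form of the equation is
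\[
\int_S(I+\Sigma)\nabla_\flat f\cdot\nabla_\flat\phi=0\qquad\text{for all $\phi$ vanishing on }b=1 .
\]
Multiplication by $\Sigma$ or by $\Pi-I$ has norm $O(\ep)$ on $H^{j-1}(S)$. Take $\phi=D^{2i}(f-g)$ with $i=0$ and $i=j-1$, and integrate by parts $i$ times in $\xi$. The Cauchy--Schwarz inequality gives
\[
\|D^i\nabla f\|_0\lesssim\|\nabla g\|_{j-1}+\ep\|\nabla f\|_{j-1}.
\]
Now apply (a) to the field $\nabla f$ and absorb the last term.

(c) The function $v_1$ is harmonic, and $\partial_Yv_1=\partial_Xv_2=0$ on the bottom. Let $g$ be its trace on $\Gamma$, extended to be independent of $Y$. By (b) and the Cauchy--Riemann equations, $\|\nabla v\|_{j-1}\lesssim\ep|g|_j$. By \eqref{convert}, $\|Dv\|_{j-1}+\|\partial_bv\|_{j-1}\lesssim|g|_j$. Finally $v_1-g$ vanishes on the surface and $v_2$ on the bottom, so Poincar\'e's inequality bounds $\|v\|_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mods}]
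For $j\ge2\ell$ let $|w|_{j,\ell}=\sum_{i=0}^\ell|\beta^iw|_{j-2i}$; such norms go back to Kato \cite{Ka}. Suppose that $w_T\pm(\frac16w''+qw)'=g$, with $q$ bounded in $H^{j+2}$. We claim that
\begin{equation}\label{airy}
\sup_{0\le T\le T_0}|w|_{j,\ell}\lesssim|w(0)|_{j,\ell}+\int_0^{T_0}|g|_{j,\ell}\,dT .
\end{equation}
For $\ell=0$ this is the usual energy estimate, since $\partial_\beta^3$ is skew. The function $\beta w$ solves the same equation with source $\beta g\pm(\frac12w''+qw)$. The $(j-2,\ell-1)$ norm of this source is $\lesssim|g|_{j,\ell}+|w|_{j,\ell-1}$, so \eqref{airy} follows by induction on $\ell$. (To see that the weighted norms are finite, first replace the factor $\beta$ by $\beta/\langle\nu\beta\rangle$ and let $\nu\to0$.)

Theorem \ref{kdvthm} bounds $U$ and $V$ in $H^k$. The hypotheses bound $|U_0|_{m+12,4}$. So \eqref{airy}, with $q=\frac34U$ and $g=0$, bounds $|U|_{m+12,4}$, and likewise $|V|_{m+12,4}$.

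By \eqref{feq}, $f^-$ solves an equation of the same form with $q=\frac32U$ and
\[
g=-\tfrac12\J(U)'-\tfrac32\de^{-1}\big(U(\cdot,T)\,V(\cdot+2\tau,T)\big)' .
\]
Applying \eqref{separate} to $\beta^iU$ and $V$ for $i=0,1,2$ gives $|g|_{m+7,2}\lesssim1+\de^{-1}\langle T/\de\rangle^{-2}$. The integral of this over $[0,T_0]$ is bounded independently of $\de$. By \eqref{data}, $|F_0|_{m+7,2}$ is bounded too. Hence \eqref{airy} bounds $|f^-|_{m+7,2}$. Equation \eqref{feq} then gives $|f^-_T|_{m+2}\lesssim1+\de^{-1}\jt^{-2}$, and the bound on $A^-_T$ follows. The argument for $f^+$ is the same.
\end{proof}

\begin{proof}[Proof of the assertion in Remark \ref{coefficient}]
Take $\Theta_y=\Theta_u=U_0$, a Schwartz function with $\int U_0(U_0')^3\ne0$. Then $V=0$. Replacing $6$ by $4$ in $J^\pm$ only adds to $F$ a function $\hat F$, independent of $\ep$, with
\[
-2\hat F_T=\tfrac13\hat F'''+3(U\hat F)'-2U^2U',\qquad\hat F|_{T=0}=0 .
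\]
At $T=0$ the time derivative of $\int U'\hat F'$ equals $\int U_0'(U_0^2U_0')'=\int U_0(U_0')^3$. So $\int U'\hat F'\ne0$ for small $T>0$.

The quantity $\int y_\al^2(1+x_\al)^{-1}\,d\al=\int\eta_X^2\,dX$ does not depend on the parameterization. Since $y_\al$ is $O(\ep^{5/2})$ in $L^2(d\al)$, the estimate in Theorem \ref{main} determines this quantity up to $O(\ep^8)$. The values predicted by the two coefficients differ by $2\ep^7\int U'\hat F'+O(\ep^9)$. The estimate holds with the coefficient $6$, so it fails with the coefficient $4$.
\end{proof}

\end{document}
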